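# A short proof of the optimal rate of teaching and learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A teacher observes a bit through a binary symmetric channel BSC($p$) and relays it causally to a student through BSC($q$). Ling and Scarlett proved that the student's error exponent can be as large as $D(\frac12\|\max(p,q))$, which is optimal. We give a half-page proof using a different protocol. The teacher sends the sign of a weighted difference between what she has heard and what she has already said. The student takes a clipped majority vote. The analysis uses only independence and Markov's inequality. The same argument proves Ling and Scarlett's achievability theorem for all binary-input discrete memoryless channels.

## 1. Introduction

### The problem

Let $\Theta$ be uniform on $\{-1,+1\}$. At each time $i=1,\dots,n$:

- the teacher receives $Y_i$, which is $\Theta$ flipped with probability $p$;
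- she sends $X_i\in\{-1,+1\}$, a function of $Y_1,\dots,Y_i$;
- the student receives $Z_i$, which is $X_i$ flipped with probability $q$.

Here $p,q\in(0,\frac12)$, and the flips are independent of each other and of $\Theta$. The student estimates $\Theta$ from $Z_1,\dots,Z_n$, with error probability $P_e$. The *learning rate* is $\limsup_{n\to\infty}-\frac1n\ln P_e$. Put

$$r=\max(p,q),\qquad D=D\big(\tfrac12\,\|\,r\big)=-\ln\big(2\sqrt{r(1-r)}\big).$$

### Previous results

The problem was posed by Huleihel, Polyanskiy and Shayevitz [1] and by Jog and Loh [2]. Data processing shows that no rate above $D$ is possible, and the protocols in those papers fall short of $D$. The main theorem of Ling and Scarlett [3, Theorem 1] is that the supremum of achievable rates is at least $D$. They also gave a version for general binary-input channels [3, Theorem 2], which they later proved tight [6].

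I know of three proofs of the main theorem: the original one, and those contained in its extensions to many messages [4] and to networks [5]. They follow a common plan.

1. The teacher converts each block of observations into a confidence level, using relative entropies [3, 4] or a likelihood ratio [5].
2. She rounds the level and encodes it as a sorted word such as $1\cdots10\cdots0$.
3. The student uses maximum-likelihood decoding for the resulting mixture distributions.
4. The Bhattacharyya coefficient of the two mixtures is bounded through a subadditivity lemma and an estimate for every pair of confidence levels.

### What is new

The value of the optimal rate is Ling and Scarlett's. The contribution here is a protocol and a proof that need none of the four steps above. They give the following explicit bound.

**Theorem 1.** *Split the times $1,\dots,n$ into $m$ consecutive rounds, each of length at most $k$. The protocol of Section 2 satisfies*

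$$P_e\le m\,2^m\,e^{-D(n-2k)}.$$

*In particular, taking $m,k\le\lceil\sqrt n\,\rceil$ gives $P_e\le e^{-Dn+O(\sqrt n)}$. So the rate $D(\frac12\|\max(p,q))$ is achievable for all $p,q\in(0,\frac12)$.*

Section 2 contains the whole proof. Section 3 proves the same bound for general binary-input channels, recovering [3, Theorem 2]. Neither proof uses any result from [1]–[7].

As a by-product, the remainder $O(\sqrt n)$ improves on the $O(\sqrt{n\log n})$ obtained by optimizing the block length in the bound of [3].

### Sources of the ideas

The teacher's rule is a form of delta modulation [8], applied to the log-likelihood ratio. Holding a decision fixed for about $\sqrt n$ steps appears in [1], where the decision is the running majority. Clipping log-likelihood ratios is Huber's device for robust testing [9]. The "last time" argument below is familiar from queueing theory [10]. A related rule for mean estimation, which steers the fraction of transmitted ones toward the running estimate, is mentioned without analysis in a comment in the arXiv source of [7].

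## 2. The protocol and the proof

Let $\lambda=\frac12\ln\frac{1-r}{r}>0$. Any random sign $U$ with $\mathbb P(U=+1)\le r$ satisfies

$$\mathbb E\,e^{\lambda U}\le re^{\lambda}+(1-r)e^{-\lambda}=2\sqrt{r(1-r)}=e^{-D}.\tag{1}$$

We say that the round $\{t+1,\dots,t+\ell\}$ has *start* $t$ and *length* $\ell$.

**Teacher.** She keeps two running totals, of what she has heard and of what she has said:

$$S_t=\lambda\,(Y_1+\dots+Y_t),\qquad V_t=D\,(X_1+\dots+X_t).$$

Throughout the round with start $t$, she sends $+1$ if $S_t\ge V_t$, and $-1$ otherwise.

**Student.** For each round, he computes $B=\lambda\sum Z_i$ over that round. He clips $B$ to the interval $[-D\ell,D\ell]$, where $\ell$ is the round's length, and calls the result $C$. Let $T$ be the sum of these $m$ clipped scores. He answers $+1$ if $T\ge0$, and $-1$ otherwise.

**Proof of Theorem 1.** Condition on $\Theta=-1$. The other case is symmetric, since the argument does not depend on how ties are broken. Write $X=(X_1,\dots,X_n)$.

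*The student.* Given $X$, the scores of different rounds are independent. In a round where $+1$ is sent, $e^C\le e^{D\ell}$. In a round where $-1$ is sent, we use $e^C\le e^B+e^{-D\ell}$, which has conditional mean at most $2e^{-D\ell}$ by (1). Multiplying over the rounds gives

$$\mathbb E\big[e^T\mid X\big]\le 2^m e^{V_n}.\tag{2}$$

*The teacher.* Let $\tau$ be the last start at which $S_\tau\ge V_\tau$. It exists because $S_0=V_0=0$. In all later rounds she sends $-1$, so at most $k$ of the symbols $X_{\tau+1},\dots,X_n$ equal $+1$. Hence

$$V_n\le V_\tau-D(n-\tau)+2Dk\le S_\tau-D(n-\tau)+2Dk.$$

Exponentiate, and bound the term for $\tau$ by the sum of the corresponding terms over all $m$ starts $t$. For each fixed $t$, (1) gives $\mathbb E\,e^{S_t}\le e^{-Dt}$. Therefore

$$\mathbb E\,e^{V_n}\le\sum_{t}\mathbb E\,e^{S_t-D(n-t)+2Dk}\le m\,e^{-D(n-2k)}.\tag{3}$$

By Markov's inequality, (2) and (3), the error probability is at most

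$$\mathbb P(T\ge0)\le\mathbb E\,e^T\le m\,2^m e^{-D(n-2k)}.\qquad\blacksquare$$

**Why it works.** Let $W$ be the number of wrong symbols the teacher sends, so that $V_n=D(2W-n)$ when $\Theta=-1$. Inequality (2) says that, because of clipping, each wrong symbol costs the student a factor of at most $e^{2D}$. Inequality (3) says that the teacher can afford this price: $\mathbb E\,e^{2DW}\le m\,e^{2Dk}$. Comparing $S_t$ with $V_t$, rather than with $0$, makes her use up evidence whenever she speaks. She cannot keep repeating a wrong opinion unless new misleading evidence keeps arriving.

## 3. General binary-input channels

Now let $\Theta$ and the $X_i$ take values in $\{0,1\}$. Replace the two BSCs by discrete memoryless channels $P$ and $Q$, with output distributions $P_0,P_1$ and $Q_0,Q_1$. For $0<s<1$, define

$$d_P(s)=-\ln\sum_y P_0(y)^{1-s}P_1(y)^s,$$

and define $d_Q(s)$ in the same way. In this section $D$ is a free parameter.

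**Theorem 2.** *Let $0<s<1$, and let $D$ be a real number with $0<D\le\min\{d_P(s),d_Q(s)\}$. For any split of $1,\dots,n$ into $m$ consecutive rounds of length at most $k$, there is a protocol with*

$$P_e\le m\,2^m e^{-D(n-2k)}.$$

**Proof.** Put $a=D/(1-s)$ and $b=D/s$, and let

$$S_t=\sum_{i\le t}\ln\frac{P_1(Y_i)}{P_0(Y_i)},\qquad V_t=\sum_{i\le t}\big(aX_i-b(1-X_i)\big).$$

Throughout the round with start $t$, the teacher sends $1$ if $S_t\ge V_t$, and $0$ otherwise.

In a round of length $\ell$, the student computes $B=\sum\ln\big(Q_1(Z_i)/Q_0(Z_i)\big)$ and clips it to $[-b\ell,a\ell]$, obtaining $C$. He answers $1$ exactly when the total $T$ of these scores is at least $(a-b)k$.

Infinite log-likelihood ratios are allowed. The channel input is constant within each of the sums $S_t$ and $B$, so almost surely none of them contains both $+\infty$ and $-\infty$.

Condition on $\Theta=0$, and note that $sb=D$. In a round where $1$ is sent, $e^{sC}\le e^{sa\ell}$. In a round where $0$ is sent,

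$$\mathbb E[e^{sC}\mid X]\le\mathbb E[e^{sB}\mid X]+e^{-sb\ell}=e^{-\ell d_Q(s)}+e^{-sb\ell}\le2e^{-sb\ell}.$$

Multiplying over the rounds gives $\mathbb E[e^{sT}\mid X]\le2^me^{sV_n}$.

Let $\tau$ be the last start with $S_\tau\ge V_\tau$. At most $k$ ones are sent after time $\tau$, so

$$V_n\le S_\tau-b(n-\tau)+(a+b)k.$$

For each fixed $t$ we have $\mathbb E\,e^{sS_t}=e^{-td_P(s)}\le e^{-Dt}$. Summing over the $m$ starts, as in (3), gives

$$\mathbb E\,e^{sV_n}\le m\,e^{-Dn+s(a+b)k}.$$

By Markov's inequality,

$$\mathbb P\big(T\ge(a-b)k\big)\le m\,2^m e^{-Dn+s(a+b)k-s(a-b)k}=m\,2^me^{-D(n-2k)}.$$

For $\Theta=1$, exchange the labels $0$ and $1$ and replace $s$ by $1-s$. This exchanges $a$ and $b$, and it negates $S_t$, $V_t$, $T$ and the student's threshold. Only the tie-breaking changes, so the same bound holds. $\blacksquare$

The agents may also swap the labels of the two inputs of $Q$, which replaces $d_Q(s)$ by $d_Q(1-s)$. Thus every rate below

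$$E^*=\sup_{0<s<1}\ \min\big\{d_P(s),\ \max\{d_Q(s),d_Q(1-s)\}\big\}$$

is achievable. This is the full statement of [3, Theorem 2]. The endpoints $s=0,1$ are defined there by continuity, so including them does not change the supremum.

## 4. Further properties

**Computation and unknown horizon.** Each agent stores a constant number of running totals and performs $O(1)$ arithmetic operations per step. Neither needs to know $n$ in advance. They can use rounds of lengths $1,2,3,\dots$ and truncate the current round whenever an estimate is requested. Then $m,k\le\lceil\sqrt{2n}\,\rceil$, so one protocol gives $P_e\le e^{-Dn+O(\sqrt n)}$ at every time $n$.

**Each agent needs to know only the incoming noise level.** In the binary symmetric case, let $(\lambda_p,D_p)$ and $(\lambda_q,D_q)$ be the values of $(\lambda,D)$ for $r=p$ and $r=q$, so that $D=\min(D_p,D_q)$. Let the teacher use the first pair and the student the second. Conditionally on either value of $\Theta$, the proofs of (3) and (2) give

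$$\mathbb E\,e^{2D_pW}\le m\,e^{2D_pk}$$

and

$$\mathbb P(\text{error}\mid X)\le\min\big\{1,\ 2^me^{-D_q(n-2W)}\big\}\le2^me^{-D(n-2W)}.$$

The last inequality follows from $D\le D_q$ when $n\ge2W$, and otherwise its right side exceeds $1$. Taking expectations and using $D\le D_p$ gives $P_e\le m\,2^me^{-Dn+2D_pk}$. The rate is still $D$.

**Order of the remainder.** Our teacher is strictly causal: $X_i$ depends only on $Y_1,\dots,Y_{i-1}$. Let $P_e^*(n)$ be the least error probability among strictly causal protocols. Suppose that neither channel has two output distributions with disjoint supports, and let $p_{\min}$ be the smallest nonzero transition probability of the two channels. Ling and Scarlett's converse [6, Theorem 4 in the arXiv version] gives

$$-\ln\big(2P_e^*(n)\big)\le nE^*+(\sqrt{2n}+4)\ln\frac1{p_{\min}}+\ln8.$$

Letting $D\uparrow E^*$ in Theorem 2, with $m,k\le\lceil\sqrt n\,\rceil$, gives $-\ln P_e^*(n)\ge nE^*-O(\sqrt n)$. (This is trivial if $E^*=0$.) Together these bounds show that

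$$-\ln P_e^*(n)=nE^*+O(\sqrt n).$$
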